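\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\out}{\overline{\mu}}
\newcommand{\inn}{\underline{\mu}}
\newcommand{\fold}[1]{\widehat{#1}}

\title{Deciding Measurability by Group Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A language is \emph{group measurable} if it can be enclosed between two
group languages whose densities are arbitrarily close. Sin'ya and Yuyama
left open whether this property is decidable for regular languages. This
paper shows that it is. It is first proved that every regular language has
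a computable \emph{hull}, a single group language whose density is the
infimum of the densities of all approximations from above. A regular
language is measurable exactly when its hull is disjoint from that of its
complement, and this can be tested in quadratic time on a deterministic
automaton. The problem is then shown to be P-complete for deterministic
automata and EXPTIME-complete for nondeterministic ones, already over two
letters. Finally, decidability is extended to approximation by $p$-groups
and by nilpotent groups.
\end{abstract}

\noindent\textbf{Keywords:} group languages, density, measurability,
folding, profinite topology

\section{Introduction}

When a language does not belong to a class $\mathcal C$, one can still ask
how well the members of $\mathcal C$ approximate it. Sin'ya~\cite{sinya21}
made this question precise with a notion that extends Buck's measure
density for sets of integers~\cite{buck46}. A language $L$ is
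\emph{$\mathcal C$-measurable} if there are languages
$K\subseteq L\subseteq K'$ with $K,K'\in\mathcal C$ and with
$K'\setminus K$ of arbitrarily small density. In other words, tests taken
from $\mathcal C$ can classify almost all words without ever giving a wrong
answer.

The two basic classes of algebraic language theory are the star-free
languages and the group languages. For the first, Sin'ya and
Yuyama~\cite{sinyayuyama25} showed that measurability of a regular language
is decidable. For the second, decidability has been established when the
groups are required to be commutative or to count only the length of a
word~\cite{yuyamasinya24}. The case of all finite groups is stated as open
in~\cite{sinyayuyama25}.

Two things make this case different from the star-free one. The first is
that a regular set of density zero cannot be ignored, because it may be
mapped onto every finite group. The transient part of an automaton thus
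matters as much as its recurrent part. The second is that the known
algorithms for group languages answer qualitative questions. The closure of
a regular language in the profinite topology of the free group is
computable~\cite{ash91,pinreutenauer91,ribeszalesskii93,steinberg01}, and
separation by group languages is decidable in polynomial
time~\cite{placezeitoun23}. Measurability, however, is about a limit of
densities over all finite groups, and this limit need not be attained by
any of them.

In this paper, we compute the limit. Each strongly connected component of
an automaton is folded in the manner of Stallings~\cite{stallings83}. If
the result is a permutation automaton, no finite group can tell the words
accepted through that component from those of an explicit group language.
The words that avoid all such components can be covered by group languages
of arbitrarily small density. This second fact is a form of a theorem of
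Shusterman~\cite{shusterman16} on products of subgroups in profinite
groups, and we give a short counting proof of the case we need. Together,
the two facts yield a group language, the \emph{hull}, which is a union of
languages of small permutation automata and whose density is the desired
limit.

This settles the decision problem along with its complexity. For a
deterministic automaton with $n$ states and $k$ letters, group
measurability can be decided in time $O(kn^2)$. The problem is P-complete
for deterministic automata and EXPTIME-complete for nondeterministic ones.
The algorithm never evaluates a density, and indeed computing the limit is
\#P-hard. The method also decides measurability for $p$-groups and for
nilpotent groups.

\section{Introductory Examples}\label{sec-examples}

Two small languages over $\{a,b\}$ show what has to be detected:
\[ N_1=(aab+abb)^*, \qquad N_2=(b+ab)^*. \]
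Both have density zero, since $N_1$ avoids the factor $aaa$ and $N_2$
avoids the factor $aa$.

Consider first $N_2$, and let $\varphi$ be a morphism from $\{a,b\}^*$ onto
a finite group. The image of $N_2$ is a subgroup that contains $\varphi(b)$
and $\varphi(ab)$, so it is the whole group. The only group language
containing $N_2$ is therefore $\{a,b\}^*$, and $N_2$ is not measurable. The
reason can be read off its automaton, whose transitions are
\[ 0\xrightarrow{b}0,\qquad 0\xrightarrow{a}1,\qquad 1\xrightarrow{b}0. \]
The letter $b$ leads from both states to the same state, which a
permutation cannot do. If we repair this by identifying $0$ and $1$, we are
left with one state that reads every word.

The automaton of $N_1$ has the transitions
\[ 0\xrightarrow{a}1,\qquad 1\xrightarrow{a}2,\qquad
   1\xrightarrow{b}2,\qquad 2\xrightarrow{b}0. \]
Both letters already act injectively, so nothing is identified, and some
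transitions remain undefined. We will see that $N_1$ is then contained in
group languages of arbitrarily small density, and hence is measurable.
Commutative groups do not suffice for this. The vectors $(2,1)$ and $(1,2)$
generate the subgroup of $\Z^2$ on which the sum of the coordinates is
divisible by~$3$, so a commutative group language containing $N_1$ contains
all words of length divisible by~$3$.

Now let $E$ be the group language of the words of even length. The
languages $E\cup N_1$ and $E\cup N_2$ both differ from $E$ by a set of
density zero, but only the first is measurable.
Section~\ref{sec-decide} shows that $E\cup N_1$ is typical: every
measurable regular language differs from a group language by a set that is
small in the way $N_1$ is.

\section{Preliminaries}\label{sec-prelim}

Throughout, $\Sigma$ is an alphabet with $k\geq 2$ letters. (Over one
letter all the groups involved are cyclic, and the problem is covered
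by~\cite{yuyamasinya24}.) We write $L^c$ for the complement of a language
$L\subseteq\Sigma^*$. The \emph{density} of $L$, when the limit exists, is
\[ \delta(L)=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}
   \frac{|L\cap\Sigma^i|}{k^i}. \]

The image of a monoid morphism from $\Sigma^*$ into a finite group is a
subgroup. By a \emph{group morphism} we always mean a morphism
$\varphi:\Sigma^*\to G$ \emph{onto} a finite group. The product
$\varphi\times\psi$ of two group morphisms is the map
$w\mapsto(\varphi(w),\psi(w))$, taken onto its image. A \emph{group
language} is a language $\varphi^{-1}(S)$ with $S\subseteq G$. Its density
is $|S|/|G|$~\cite[Example~13.4.9]{bpr10}. The group languages form a
Boolean algebra on which $\delta$ is additive, and only the empty one has
density zero.

\begin{definition}
The \emph{outer} and the \emph{inner density} of a language $L$ are
\[ \out(L)=\inf_{K\supseteq L}\delta(K), \qquad
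   \inn(L)=\sup_{K\subseteq L}\delta(K), \]
where $K$ ranges over group languages. The language $L$ is \emph{(group)
measurable} if $\inn(L)=\out(L)$. It is \emph{negligible} if $\out(L)=0$.
\end{definition}

The function $\out$ is monotone and finitely subadditive, and it agrees
with $\delta$ on group languages. We have
$\inn(L)=1-\out(L^c)\leq\out(L)$, so $L$ is measurable if and only if $L^c$
is. Since $\varphi^{-1}(\varphi(L))$ is the least language containing $L$
that $\varphi$ recognizes,
\begin{equation}\label{eq-outer}
 \out(L)=\inf_{\varphi:\Sigma^*\to G}\frac{|\varphi(L)|}{|G|}.
\end{equation}

An \emph{automaton} $\A$ has a finite set $Q$ of states, transitions in
$Q\times\Sigma\times Q$, and sets of initial and final states. It is
nondeterministic unless we say otherwise, and $L(\A)$ is the language it
accepts. A \emph{component} is a maximal set of mutually reachable states.
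In particular, a state that lies on no cycle is a component by itself. A
transition is \emph{internal} to a component if both of its ends lie in
that component.

\section{Folding a Component}\label{sec-fold}

In this section we describe what finite groups can see of a single
component $C$. The constructions are standard: folding is due to
Stallings~\cite{stallings83}, and the observation that paths inside a
component can be reversed, as far as a finite group is concerned, underlies
the algorithms of~\cite{pinreutenauer91,steinberg01,placezeitoun23}.

\begin{definition}
An equivalence relation $\equiv$ on $C$ is \emph{reversible} if, for any
two internal transitions $(q,a,r)$ and $(q',a,r')$ with the same letter,
\[ q\equiv q' \iff r\equiv r'. \]
The universal relation is reversible, and so is any intersection of
reversible relations. Let $\sim$ be the least one, and let $[q]$ be the
class of $q$. The \emph{fold} of $C$ is the set $\fold C=C/{\sim}$, on
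which we put $[q]\cdot a=[r]$ for each internal transition $(q,a,r)$.
\end{definition}

By reversibility, every letter acts on $\fold C$ as a partial injection.

\begin{definition}
The component $C$ is \emph{full} if every letter acts on $\fold C$ as a
permutation. Otherwise it is \emph{deficient}.
\end{definition}

For a group morphism $\varphi:\Sigma^*\to G$ and states $q,r\in C$, let
$P_\varphi(q,r)$ be the set of all $\varphi(w)$ such that $w$ labels a path
from $q$ to $r$. This set is not empty.

\begin{lemma}\label{lem-coset}
For all $q,r,s\in C$ we have
$P_\varphi(q,r)P_\varphi(r,s)\subseteq P_\varphi(q,s)$ and
$P_\varphi(r,q)=P_\varphi(q,r)^{-1}$. Hence $P_\varphi(q,q)$ is a subgroup
of $G$, and
$P_\varphi(q,r)=P_\varphi(q,q)\,g=g\,P_\varphi(r,r)$ for every
$g\in P_\varphi(q,r)$.
\end{lemma}

\begin{proof}
The inclusion is obtained by concatenating paths. If $g\in P_\varphi(q,r)$
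and $h\in P_\varphi(r,q)$, then $g^{-1}=h(gh)^{|G|-1}$ belongs to
$P_\varphi(r,q)$. By symmetry this gives the second assertion, and the
remaining ones follow from the first two.
\end{proof}

The subgroups $P_\varphi(q,q)$, $q\in C$, are thus conjugate. We denote
their common index in $G$ by $i_\varphi(C)$. Passing from $\varphi$ to a
product $\varphi\times\psi$ cannot decrease this index.

The next lemma says that every path of the fold can be imitated in the
component itself.

\begin{lemma}\label{lem-lift}
Let $q,r\in C$ and $w\in\Sigma^*$. If $[q]\cdot w=[r]$, then
$\varphi(w)\in P_\varphi(q,r)$ for every group morphism $\varphi$.
\end{lemma}

\begin{proof}
Put $s\equiv s'$ if $1\in P_\varphi(s,s')$. By Lemma~\ref{lem-coset}, this
is an equivalence relation. For internal transitions $(s,a,t)$ and
$(s',a,t')$, the same lemma gives
$P_\varphi(t,t')=\varphi(a)^{-1}P_\varphi(s,s')\varphi(a)$. So $\equiv$ is
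reversible and contains $\sim$.

Let $w=a_1\cdots a_m$. If $m=0$, then $q\sim r$ and we are done. Otherwise
there are internal transitions $(s_j,a_j,t_j)$ with $q\sim s_1$, with
$t_j\sim s_{j+1}$ for $j<m$, and with $t_m\sim r$. Each of these
equivalences contributes the element $1$ and each transition the element
$\varphi(a_j)$. Multiplying, we obtain $\varphi(w)\in P_\varphi(q,r)$.
\end{proof}

For deficient components we use the completion argument of
Hall~\cite{hall49}.

\begin{lemma}\label{lem-index}
If $C$ is deficient, then for every $N$ there is a group morphism $\varphi$
with $i_\varphi(C)\geq N$.
\end{lemma}

\begin{proof}
Some letter $a$ acts on the finite set $\fold C$ as a partial injection
that is not total. Hence there is an $x$ outside its domain and a $y$
outside its range. Add new points $z_1,\dots,z_N$, and let $a$ map
$x\mapsto z_1\mapsto\dots\mapsto z_N\mapsto y$. All letters still act as
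partial injections. Extend each of them to a permutation of the enlarged
set, and let $\varphi$ map a word to its action. Every point can be reached
from any $[q]\in\fold C$, so the stabilizer of $[q]$ has index at
least~$N$. This stabilizer contains $P_\varphi(q,q)$.
\end{proof}

\section{The Hull of a Regular Language}\label{sec-hull}

There need not be a least group language containing a given language, as
$N_1$ illustrates. We therefore allow a negligible set of exceptions.

\begin{definition}
A group language $K$ is a \emph{hull} of $L$ if $L\setminus K$ is
negligible and $\varphi(K)\subseteq\varphi(L)$ for every group
morphism~$\varphi$.
\end{definition}

The second condition means that every group language containing $L$
contains $K$, and so $\out(L)\geq\delta(K)$. The first condition gives the
opposite inequality. Thus $\out(L)=\delta(K)$ for any hull $K$ of $L$.

We now construct a hull from an automaton $\A$. Recall that \emph{every}
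word acts on the fold of a full component, including the words that $\A$
reads before entering that component or after leaving it.

\begin{definition}\label{def-KC}
For a full component $C$ of $\A$, let
\begin{align*}
 X_C&=\{x\in\fold C \mid x\cdot u=[q] \text{ for some $q\in C$ and some
       $u$ leading from an initial state to $q$}\},\\
 Y_C&=\{[r]\cdot v \mid r\in C \text{ and $v$ leads from $r$ to a final
       state}\},\\
 K_C&=\{w\in\Sigma^* \mid x\cdot w\in Y_C \text{ for some } x\in X_C\}.
\end{align*}
Let $K(\A)$ be the union of the languages $K_C$ over all full components.
\end{definition}

Membership in $K_C$ depends only on the permutation that a word induces on
$\fold C$. Hence $K_C$ and $K(\A)$ are group languages.

\begin{theorem}\label{thm-hull}
For every automaton $\A$, the language $K(\A)$ is a hull of $L(\A)$. In
particular, the outer density of a regular language is a rational number
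that can be computed from an automaton.
\end{theorem}

We prove the theorem through two lemmas. The first treats the runs that
meet a full component, and the second treats all other runs.

\begin{lemma}\label{lem-full}
Let $C$ be full, and let $L_C$ be the set of words with an accepting run
that visits $C$. Then $L_C\subseteq K_C$, and $\varphi(L_C)=\varphi(K_C)$
for every group morphism $\varphi$.
\end{lemma}

\begin{proof}
Let $w\in L_C$, and write $w=uv$ in such a way that an accepting run is in
a state $q\in C$ after reading $u$. As $u$ permutes $\fold C$, there is an
$x$ with $x\cdot u=[q]$. Then $x\in X_C$ and $x\cdot w=[q]\cdot v\in Y_C$.
So $w\in K_C$.

It remains to show that $\varphi(K_C)\subseteq\varphi(L_C)$. Let
$w\in K_C$. Then there are $x\in\fold C$, states $q,r\in C$, a word $u$
leading from an initial state to $q$, and a word $v$ leading from $r$ to a
final state, such that
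\[ x\cdot u=[q] \qquad\text{and}\qquad x\cdot w=[r]\cdot v. \]
Choose $m\geq1$ such that $u^m$ and $v^m$ act trivially on $\fold C$ and
are mapped to $1$ by $\varphi$. For $z=u^{m-1}wv^{m-1}$ we get
\[ [q]\cdot z=x\cdot u^mwv^{m-1}=[r]\cdot v^m=[r]. \]
By Lemma~\ref{lem-lift}, some word $z'$ with $\varphi(z')=\varphi(z)$
labels a path from $q$ to $r$. Then $uz'v\in L_C$ and
$\varphi(uz'v)=\varphi(u^mwv^m)=\varphi(w)$.
\end{proof}

\begin{lemma}\label{lem-thin}
If all components of $\A$ are deficient, then $L(\A)$ is negligible.
\end{lemma}

\begin{remark}
Shusterman~\cite[Theorem~5.2]{shusterman16} proved that, in a finitely
generated profinite group of positive rank gradient, a product of finitely
many finitely generated closed subgroups of infinite index has Haar measure
zero. Lemma~\ref{lem-thin} can be deduced from this and
Lemma~\ref{lem-index}. The proof below stays within finite groups. It uses
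the classical Gasch\"utz extension, which counts the edges traversed in a
Cayley graph; see for instance~\cite{auingersteinberg04}.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem-thin}]
We may assume that $Q$ is not empty. Fix a prime $p$. Let $N\geq|Q|$ and
$\alpha=|Q|/N$, with $N$ so large that
\begin{equation}\label{eq-alpha}
 (\mathrm e\,p^k/\alpha)^{\alpha}\leq\sqrt p.
\end{equation}
This holds for all large $N$, because the left-hand side tends to $1$ as
$\alpha$ tends to $0$. Taking a product of morphisms given by
Lemma~\ref{lem-index}, we find $\varphi:\Sigma^*\to G$ with
$i_\varphi(C)\geq N$ for every component $C$. Let $n=|G|$, so that
$n\geq N$.

The Cayley graph of $G$ has an edge $(g,a)$ from $g$ to $g\varphi(a)$ for
each $g\in G$ and $a\in\Sigma$. Let $V$ be the vector space over $\Z/p\Z$
with a basis vector $e_{g,a}$ for each edge, and let $G$ act on $V$ by
$h\,e_{g,a}=e_{hg,a}$. In the semidirect product $V\rtimes G$,
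multiplication is given by $(c,g)(c',g')=(c+gc',gg')$. Define a morphism
$\psi$ by $\psi(a)=(e_{1,a},\varphi(a))$, and let $G'$ be its image. Then
$\psi(w)=(c_w,\varphi(w))$, where $c_w$ counts modulo $p$ how often each
edge occurs on the path that starts at $1$ and is labeled by $w$.

We first bound $|G'|$ from below. Being a group, $G'$ also contains the
images of words with inverse letters, for which an edge traversed backwards
is counted as $-1$. Choose a spanning tree of the underlying undirected
Cayley graph. There are $kn-(n-1)>n$ edges outside the tree. For each of
them, there is a closed walk at $1$ that crosses this edge once forwards
and otherwise stays in the tree. These walks give elements $(c,1)$ of $G'$
whose vectors $c$ are linearly independent. Hence $|G'|\geq p^n$.

Next we bound $|\psi(L(\A))|$ from above. Consider an accepting run on a
word $w$, and a state $q$ that it visits. Let $u$ be the shortest prefix of
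$w$ after which the run is in $q$. Every other such prefix is mapped by
$\varphi$ into the coset $\varphi(u)P_\varphi(q,q)$, which has at most
$n/N$ elements. Summing over $q$, we see that the path of $w$ in the Cayley
graph visits at most $\alpha n$ vertices. The number of sets of at most
$\alpha n$ vertices is
\[ \sum_{j\leq\alpha n}\binom nj
   \leq\alpha^{-\alpha n}\sum_{j=0}^n\binom nj\alpha^j
   \leq(\mathrm e/\alpha)^{\alpha n}. \]
The vector $c_w$ vanishes on all edges that start outside the visited set.
Once this set is fixed, there are thus at most $p^{k\alpha n}$
possibilities for $c_w$, and at most $n$ for $\varphi(w)$.
By~\eqref{eq-alpha},
\[ \frac{|\psi(L(\A))|}{|G'|}
   \leq\frac{n\,(\mathrm e\,p^k/\alpha)^{\alpha n}}{p^n}
   \leq n\,p^{-n/2}. \]
Since $n\geq N$ and $N$ can be taken arbitrarily large,
equation~\eqref{eq-outer} gives $\out(L(\A))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hull}]
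By Lemma~\ref{lem-full}, $\varphi(K(\A))\subseteq\varphi(L(\A))$ for every
$\varphi$. By the same lemma, a word of $L(\A)\setminus K(\A)$ is accepted
by the automaton obtained from $\A$ by deleting the full components. All
components of that automaton are deficient, so its language is negligible
by Lemma~\ref{lem-thin}. Finally, the density of $K(\A)$ can be computed by
enumerating the permutation group that the letters generate on the disjoint
union of the folds of the full components.
\end{proof}

\section{Deciding Measurability}\label{sec-decide}

Measurability concerns a language and its complement together. Once both
have a hull, it no longer involves a limit.

\begin{lemma}\label{lem-criterion}
Let $K^+$ be a hull of $L$ and $K^-$ a hull of $L^c$. Then
$\out(L)-\inn(L)=\delta(K^+\cap K^-)$, and the following are equivalent:
\begin{enumerate}
\item $L$ is measurable;
\item $K^+\cap K^-=\emptyset$;
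\item the symmetric difference of $L$ and some group language is
negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of $K^+\cup K^-$ is a group language contained in the
negligible set $(L\setminus K^+)\cup(L^c\setminus K^-)$, so it is empty.
Therefore
\[ \out(L)-\inn(L)=\delta(K^+)+\delta(K^-)-1=\delta(K^+\cap K^-). \]
As a nonempty group language has positive density, (1) and (2) are
equivalent.

If (2) holds, then $K^+\setminus L\subseteq L^c\setminus K^-$. Hence both
$K^+\setminus L$ and $L\setminus K^+$ are negligible, which gives (3). If
(3) holds for the group language $K$, then $\out(L)\leq\delta(K)$ and
$\out(L^c)\leq1-\delta(K)$. So $\out(L)\leq\inn(L)$, which gives (1).
\end{proof}

By Theorem~\ref{thm-hull}, the lemma applies to every regular language. The
groups that recognize the two hulls can be exponentially large, but there
is no need to build them.

\begin{theorem}\label{thm-decide}
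Group measurability of regular languages is decidable. For a language given
by a deterministic automaton with $n$ states, it can be decided in time
$O(kn^2)$.
\end{theorem}

\begin{proof}
After adding a sink if necessary, the automaton is complete. Let $q_0$ be
its initial state. An automaton for the complement is obtained by
exchanging final and nonfinal states. This changes neither the components,
nor their folds, nor the sets $X_C$. Write $Y_C^+$ and $Y_C^-$ for the sets
$Y_C$ of the two automata.

To compute the folds, we start from the identity relation and merge two
classes whenever reversibility is violated. A violation can be found in
time $O(kn)$, by recording for each class and each letter one outgoing and
one incoming internal transition. There are fewer than $n$ merges.

For a full component $C$, let the letters act on both coordinates of
$Q\times\fold C$, and put $D=\{(q,[q])\mid q\in C\}$. Then $x\in X_C$ if
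and only if $D$ can be reached from $(q_0,x)$. Likewise, $y\in Y_C^+$ if
and only if some pair $(f,y)$ with $f$ final can be reached from $D$, and
$Y_C^-$ is described in the same way with $f$ nonfinal. One backward and
one forward search find these sets in time $O(kn|\fold C|)$.

By Lemma~\ref{lem-criterion}, the language fails to be measurable exactly
when there are full components $C$ and $C'$, possibly equal, such that some
word leads from $X_C\times X_{C'}$ to $Y_C^+\times Y_{C'}^-$ in
$\fold C\times\fold{C'}$. For each pair this is one search, which takes
time $O(k|\fold C||\fold{C'}|)$. The folds have at most $n$ points
altogether, and the bound follows.
\end{proof}

It is essential for this algorithm that it compares the hulls rather than
their densities. The next result uses the encoding of assignments by
residues due to Stockmeyer and Meyer~\cite{stockmeyermeyer73}.

\begin{theorem}
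Computing the outer density of the language of a deterministic automaton
over $\{a,b\}$ is \#P-hard.
\end{theorem}

\begin{proof}
Take a 3-CNF formula with $m$ variables and $s$ satisfying assignments, and
let $p_1,\dots,p_m$ be the first $m$ primes. Call an integer \emph{bad}
unless its residues modulo these primes all lie in $\{0,1\}$ and form a
satisfying assignment. The bad integers are the union of sets
$R_1,\dots,R_t$, one for each variable and one for each clause. Each $R_j$
is periodic, with a period $m_j$ that is a product of at most three of the
primes.

Let $L=\{a^jbw\mid 1\leq j\leq t,\ w\in\{a,b\}^*,\ |a^jbw|\in R_j\}$. A
deterministic automaton of polynomial size accepts $L$: after reading
$a^jb$, it enters a cycle $C_j$ that holds the length of the input modulo
$m_j$. Each $C_j$ is its own fold and is full, and $K_{C_j}$ consists of
the words with length in $R_j$. No other component contributes to the hull.
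So the hull consists of the words of bad length, and
$\out(L)=1-s/(p_1\cdots p_m)$.
\end{proof}

\section{Completeness Results}\label{sec-hard}

We now show that the complexity obtained above is the right one.

\begin{theorem}\label{thm-complete}
Under logarithmic-space reductions, group measurability is P-complete for
deterministic automata and EXPTIME-complete for nondeterministic automata.
Both lower bounds hold over the alphabet $\{a,b\}$.
\end{theorem}

The hardness comes from folding. This is in line with the P-completeness of
subgroup membership in free groups~\cite{avenhausmadlener84}, but we need a
reduction that also works succinctly. As in the proof that unification is
P-complete~\cite{dkm84}, a fact will be represented by a pair of states
that are identified when the fact is true. Folding propagates
identifications backwards as well as forwards, so we must take care that a
conclusion does not establish its own premises.

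\begin{definition}
A \emph{rule system} consists of a number $n\geq1$, an \emph{axiom} and a
\emph{goal} in $\{0,1\}^n$, and a finite set of \emph{rules}. A rule is a
triple $(g,s,t)$ of partial assignments to the $n$ bits, all three with the
same domain. We write $c[s]$ for the string $c$ overwritten by $s$. The set
of \emph{derivable} strings is the least set that contains the axiom and
that contains $c$ whenever, for some rule $(g,s,t)$, the string $c$ agrees
with $g$ and both $c[s]$ and $c[t]$ belong to the set.
\end{definition}

Deciding whether the goal is derivable is EXPTIME-hard. Indeed, every
language in EXPTIME is accepted by an alternating Turing machine in
polynomial space~\cite{cks81}. We may assume that the machine has a single
accepting configuration, and two successors for each nonhalting
configuration. Encode each tape cell, together with the state if the head
is there, by a fixed number of bits. Let $g$ describe three consecutive
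cells with the head in the middle, and let $s$ and $t$ describe these cells
after the two possible moves. We use the rule $(g,s,t)$ if the state is
universal, and the rules $(g,s,s)$ and $(g,t,t)$ if it is existential. The
axiom is the accepting configuration and the goal is the initial one.

The problem is P-hard when $n$ is logarithmic in the size of the instance.
For this, take a path system~\cite{cook74} with a single axiom, number its
elements in binary, and use rules whose assignments are total.

From a rule system we build a partial deterministic automaton $\B$. Its
states are the pairs $(c,z)$, where $c\in\{0,1\}^n$ and $z$ is a
\emph{tag}. The tags are $\ell,r,h,o_0,o_1$ and, for each rule $\rho$, six
further tags $\rho_1,\dots,\rho_6$. Each line of the following table
describes one letter for each value of its parameter. The letter is defined
on $(c,z)$ if $c$ satisfies the condition and $z$ is one of the tags
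listed.

\begin{center}
\begin{tabular}{rllll}
 & parameter & condition on $c$ & new string & action on tags\\ \hline
(1) & rule $\rho=(g,s,t)$ & agrees with $g$ & $c[s]$ &
      $\rho_1\mapsto\ell,\ \rho_2\mapsto r$\\
(2) & rule $\rho=(g,s,t)$ & agrees with $g$ & $c[t]$ &
      $\rho_2\mapsto\ell,\ \rho_3\mapsto r$\\
(3) & rule $\rho=(g,s,t)$ & agrees with $g$ & $c$ &
      $\rho_1\mapsto\rho_4,\ \rho_3\mapsto\rho_5$\\
(4) & rule $\rho=(g,s,t)$ & agrees with $g$ & $c$ &
      $\rho_1\mapsto\rho_5,\ \rho_3\mapsto\rho_6$\\
(5) & rule $\rho=(g,s,t)$ & agrees with $g$ & $c$ &
      $\rho_4\mapsto\ell,\ \rho_6\mapsto r$\\
(6) & none & is the axiom & $c$ & $\ell\mapsto h,\ r\mapsto h$\\
(7) & none & is the goal & $c$ & $\ell\mapsto o_0,\ r\mapsto o_1$\\
(8) & position $i$ & none & $c$ with bit $i$ flipped &
      $o_0\mapsto o_0,\ o_1\mapsto o_1$\\
(9) & tag $z\neq h$ & none & $c$ & $o_0\mapsto h,\ o_1\mapsto z$\\
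(10) & tag $z\neq h$ & none & $c$ & $z\mapsto h$\\
(11) & tag $z\neq h$ & none & $c$ & $h\mapsto z$
\end{tabular}
\end{center}

In addition, for each position $i$ there is an \emph{exchange} letter. For
$j\in\{0,1\}$ it maps $(c,o_j)$ to $(c',o_{c_i})$, where $c'$ is $c$ with
bit $i$ set to $j$, and it is undefined on the other tags. Letters (8),
(10) and (11) make $\B$ strongly connected, so $\B$ consists of a single
component.

\begin{lemma}\label{lem-gadget}
$\B$ is full if and only if the goal is derivable.
\end{lemma}

\begin{proof}
We first show by induction that $(c,\ell)\sim(c,r)$ for every derivable
$c$. For the axiom, letter (6) maps the two states to the same state.
Suppose that $c$ is derived by $\rho=(g,s,t)$ from $c[s]$ and $c[t]$.
Letters (1) and (2) give $(c,\rho_1)\sim(c,\rho_2)\sim(c,\rho_3)$. Letters
(3) and (4) then give $(c,\rho_4)\sim(c,\rho_5)\sim(c,\rho_6)$, and letter
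(5) gives $(c,\ell)\sim(c,r)$.

Assume that the goal is derivable. By letter (7), $(c,o_0)\sim(c,o_1)$
holds for the goal, and by letters (8) it holds for every $c$. Applying the
exchange letter for position $i$ to such a pair, we obtain two equivalent
states whose strings are $c$ and $c$ with bit $i$ flipped. Hence all states
with tag $o_0$ or $o_1$ are equivalent. By letters (9), $(c,h)\sim(c,z)$
for every $c$ and every tag $z$. So the fold has a single point. Every
letter labels some transition, and thus $\B$ is full.

Assume now that the goal is not derivable. Let $\equiv$ be the equivalence
relation generated by the following pairs. First, $(c,\ell)\equiv(c,r)$ if
$c$ is derivable. Second, for each rule $\rho=(g,s,t)$ and each $c$ that
agrees with $g$,
\begin{align*}
 (c,\rho_1)&\equiv(c,\rho_2) &&\text{if $c[s]$ is derivable,}\\
 (c,\rho_2)&\equiv(c,\rho_3) &&\text{if $c[t]$ is derivable,}\\
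 (c,\rho_4)&\equiv(c,\rho_5)\equiv(c,\rho_6)
    &&\text{if both $c[s]$ and $c[t]$ are derivable,}\\
 (c,\rho_4)&\equiv(c,\rho_6) &&\text{if $c$ is derivable.}
\end{align*}
If $c[s]$ and $c[t]$ are derivable, then so is $c$. Consequently, the only
pairs of distinct states that transitivity adds are
$(c,\rho_1)\equiv(c,\rho_3)$ when both $c[s]$ and $c[t]$ are derivable.
Equivalent states have the same string, and a state with tag $h$, $o_0$ or
$o_1$ is equivalent only to itself.

We check that $\equiv$ is reversible. An exchange letter permutes a set of
singleton classes, so it satisfies the condition. Each letter of the table
acts on strings by a partial injection that does not depend on the tag. Two
of its transitions that start from different strings therefore have
inequivalent sources and inequivalent targets. It remains to consider two
transitions that start from the same string $c$ with different tags. For
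these, the sources are equivalent under exactly the same condition as the
targets. For letter (1) the condition is that $c[s]$ is derivable, for (2)
that $c[t]$ is, for (3) and (4) that both are, and for (5) that $c$ is. It
always holds for (6), and it never holds for (7), (8) and (9). Letters (10)
and (11) are defined on one tag only.

So $\sim$ is contained in $\equiv$. The class of any state $(c,h)$ is then
a singleton on which letter (6) is undefined, and $\B$ is deficient.
\end{proof}

We next reduce the alphabet. Let $d_0,\dots,d_{m-1}$ be the letters of
$\B$. The automaton $\B'$ over $\{a,b\}$ has the states $(q,i)$, with $q$ a
state of $\B$ and $i\in\Z/m\Z$, and the transitions
\[ (q,i)\cdot a=(q,i+1), \qquad
   (q,i)\cdot b=(q\cdot d_i,i)\quad\text{if $q\cdot d_i$ is defined.} \]
It is again deterministic and strongly connected. Fix any state $q_0$ of
$\B$, take $(q_0,0)$ as the initial state of $\B'$, and make all states
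final.

\begin{lemma}\label{lem-binary}
$L(\B')$ is measurable if and only if $\B$ is deficient.
\end{lemma}

\begin{proof}
Let $\sim$ and $\sim'$ be the least reversible relations of $\B$ and $\B'$.
The relation that links $(q,i)$ to $(q',i')$ when $q\sim q'$ and $i=i'$ is
reversible, so it contains $\sim'$. Conversely, the $a$-transitions show
that the condition $(q,i)\sim'(q',i)$ does not depend on $i$. The
$b$-transitions show that the relation this condition defines on $\B$ is
reversible, so it contains $\sim$. The fold of $\B'$ is therefore
$\fold\B\times\Z/m\Z$, and $\B'$ is full if and only if $\B$ is.

If $\B'$ is deficient, its language is negligible by
Lemma~\ref{lem-thin}, and hence measurable. If $\B'$ is full, the hull of
its language contains the empty word, so $\out(L(\B'))>0$. On the other
hand, some word $u$ cannot be read from the initial state, because $\B'$ is
strongly connected and has an undefined transition. The complement of
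$L(\B')$ contains $u\Sigma^*$, which every group morphism maps onto the
whole group. So $\inn(L(\B'))=0$, and the language is not measurable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-complete}]
The upper bounds follow from Theorem~\ref{thm-decide}, preceded in the
nondeterministic case by the subset construction.

By Lemmas~\ref{lem-gadget} and~\ref{lem-binary}, $L(\B')$ is measurable if
and only if the goal is not derivable. When $n$ is logarithmic, $\B'$ can
be written down in logarithmic space. As P is closed under complement, this
proves the first lower bound.

For the second, it suffices to construct in logarithmic space a
nondeterministic automaton for the complement of $L(\B')$. Regard a state
of $\B$ as the contents of $n+1$ registers, which hold the $n$ bits and the
tag. Every letter $d$ of $\B$ has the following form. There are a
permutation $\pi_d$ of the registers and partial maps $f_{d,j}$ such that
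$d$ moves the value $v$ of register $j$ into register $\pi_d(j)$ and
changes it to $f_{d,j}(v)$. The letter is defined exactly when all these
values are defined. For the letters of the table, $\pi_d$ is the identity.
For an exchange letter, it transposes the tag and one bit.

The required automaton guesses a register and follows its content. Its
states are the triples $(j,v,i)$, where $v$ is a possible value of register
$j$ and $i\in\Z/m\Z$, together with a sink that loops on both letters and
is the only final state. The initial states are the triples $(j,v,0)$ such
that register $j$ holds $v$ in $q_0$. The letter $a$ increments $i$. The
letter $b$ leads from $(j,v,i)$ to $(\pi_{d_i}(j),f_{d_i,j}(v),i)$ if this
is defined, and to the sink otherwise. A word is accepted if and only if it
cannot be read in $\B'$ from the initial state.
\end{proof}

\section{Extending the Results}\label{sec-extend}

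So far we have allowed all finite groups. Let now $\HH$ be a
\emph{pseudovariety} of groups, that is, a class of finite groups closed
under subgroups, quotients and finite direct products. Allowing only
morphisms onto groups of $\HH$ in the earlier definitions, we obtain the
notions of $\HH$-measurable and $\HH$-negligible language and of
$\HH$-hull. Equation~\eqref{eq-outer} and Lemma~\ref{lem-criterion} remain
valid with the same proofs. The choice of $\HH$ matters: a class with
strictly more group languages measures strictly more regular
languages~\cite{sinyayuyama25}.

The fold has to be replaced by an object that depends on $\HH$.

\begin{definition}
A component $C$ is \emph{$\HH$-full} if the indices $i_\varphi(C)$ are
bounded as $\varphi$ ranges over the morphisms onto groups of $\HH$. In
that case, choose such a morphism $\varphi_0:\Sigma^*\to G_0$ of maximal
index, and a state $q_0\in C$. The \emph{$\HH$-fold} of $C$ is the set of
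right cosets of $P_{\varphi_0}(q_0,q_0)$ in $G_0$, with the action
$x\cdot w=x\,\varphi_0(w)$. For $q\in C$ we put
$[q]=P_{\varphi_0}(q_0,q)$.
\end{definition}

Recall that $\HH$ is \emph{extension closed} if it contains every finite
group $G$ that has a normal subgroup $N$ with $N\in\HH$ and $G/N\in\HH$.
The finite $p$-groups and the finite solvable groups are examples.

\begin{theorem}\label{thm-extension}
Let $\HH$ be a nontrivial extension-closed pseudovariety. Then
Lemma~\ref{lem-full}, Lemma~\ref{lem-thin} and the first assertion of
Theorem~\ref{thm-hull} hold relative to $\HH$, with $\HH$-full components
and $\HH$-folds in place of full components and folds.
\end{theorem}

\begin{proof}
We first prove the analogue of Lemma~\ref{lem-lift} for an $\HH$-full
component. Let $\varphi$ be a morphism onto a group of $\HH$, let
$\psi=\varphi\times\varphi_0$, and let $\theta$ be the projection from the
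image of $\psi$ onto $G_0$. The subgroup $P_\psi(q_0,q_0)$ is contained in
$\theta^{-1}(P_{\varphi_0}(q_0,q_0))$. By the choice of $\varphi_0$ its
index is not larger, so the two subgroups are equal. By
Lemma~\ref{lem-coset}, it follows that
$P_\psi(q,r)=\theta^{-1}(P_{\varphi_0}(q,r))$ for all $q,r\in C$. Now
suppose that $[q]\cdot w=[r]$. Then
\[ \varphi_0(w)\in P_{\varphi_0}(q_0,q)^{-1}P_{\varphi_0}(q_0,r)
   \subseteq P_{\varphi_0}(q,r). \]
Hence $\psi(w)\in P_\psi(q,r)$, and so $\varphi(w)\in P_\varphi(q,r)$.

The proof of Lemma~\ref{lem-full} uses only this property and the fact that
words act on the fold as permutations. The language $K_C$ is recognized by
$\varphi_0$.

In the proof of Lemma~\ref{lem-thin}, the morphisms of large index now
exist by definition. Since $\HH$ is nontrivial, we can choose $p$ with
$\Z/p\Z\in\HH$. Then $V\rtimes G$ and its subgroup $G'$ belong to $\HH$,
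and the counting is unchanged. The assertion about the hull follows from
the two lemmas as before.
\end{proof}

To make this effective, extend group morphisms to the free group $F$ on
$\Sigma$. Let $S_C$ be the subgroup of $F$ generated by the labels of the
closed paths at $q_0$. For each $q\in C$, choose shortest words $u_q$
leading from $q_0$ to $q$ and $v_q$ leading back. The label of a closed
path at $q_0$ is the product of the elements $(u_qav_r)(u_rv_r)^{-1}$ over
its transitions $(q,a,r)$. So $S_C$ is generated by the words $u_qav_r$ and
$u_rv_r$, which have polynomial total length.

We have $\varphi(S_C)=P_\varphi(q_0,q_0)$. The \emph{pro-$\HH$ closure} of
$S_C$ is the intersection of the subgroups $\varphi^{-1}(\varphi(S_C))$ of
$F$, where $\varphi$ ranges over the morphisms onto groups of $\HH$. These
subgroups have index $i_\varphi(C)$, and any two of them contain a third.
Thus $C$ is $\HH$-full if and only if the closure has finite index in $F$,
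and the $\HH$-fold is then the set of right cosets of the closure.

For $p$-groups we can use the following result of Ribes and
Zalesskii~\cite{ribeszalesskii94}, with the time bound of Margolis, Sapir
and Weil~\cite{msw01}. The pro-$p$ closure of a finitely generated subgroup
of $F$ is finitely generated. It can be computed from $p$ and the
generators, in polynomial time when $p$ is fixed.

\begin{theorem}\label{thm-nil}
For each prime $p$, measurability by $p$-groups is decidable in polynomial
time for deterministic automata. Measurability by nilpotent groups is
decidable for regular languages.
\end{theorem}

\begin{proof}
We say \emph{$p$-full} when $\HH$ is the class of finite $p$-groups. A
finitely generated subgroup of $F$ has finite index exactly when its
Stallings automaton is complete, and this automaton is then its coset
automaton~\cite{stallings83}. So the $p$-full components and their folds
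can be computed in polynomial time. The searches in the proof of
Theorem~\ref{thm-decide} then prove the first assertion.

The nilpotent groups are not extension closed, and several components may
contribute jointly to the hull, each for different primes. We therefore
split the language of an automaton into finitely many languages
\[ M=L(q_1,r_1)\,a_1\,L(q_2,r_2)\cdots a_{m-1}\,L(q_m,r_m). \]
Here $C_1,\dots,C_m$ are distinct components, $q_j,r_j\in C_j$, the state
$q_1$ is initial, the state $r_m$ is final, each $(r_j,a_j,q_{j+1})$ is a
transition, and $L(q,r)$ is the set of labels of paths from $q$ to $r$. A
union of hulls of finitely many languages is a hull of their union. By
Lemma~\ref{lem-criterion}, it thus suffices to compute a nilpotent hull of
$M$. Note that $M$ is accepted by an automaton whose components are
$C_1,\dots,C_m$ and whose accepting runs visit all of them.

Let $d_j$ be the index in $\Z^k$ of the image of $S_{C_j}$ under
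abelianization. If $d_j$ is infinite, some homomorphism from $\Z^k$ onto
$\Z$ vanishes on this image. Reducing it modulo powers of $2$ shows that
$C_j$ is not $2$-full. If this happens for every $j$, then by
Theorem~\ref{thm-extension} the language $M$ is negligible already for
$2$-groups, and the empty language is a hull.

Otherwise, fix $j$ such that $d=d_j$ is finite. Let $p$ be a prime not
dividing $d$, and let $\varphi$ be a morphism onto a $p$-group $G$. Then
$\varphi(S_{C_j})=G$. For if not, this subgroup would lie in a normal
subgroup of index $p$, and $p$ would divide $d$. By
Lemma~\ref{lem-coset}, we get $\varphi(M)=G$.

For each of the finitely many primes $p$ that divide $d$, we test whether
one of $C_1,\dots,C_m$ is $p$-full. If the test fails for some $p$, then
$M$ is negligible for $p$-groups, and the empty language is again a hull.
If it always succeeds, the analogue of Lemma~\ref{lem-full} gives for each
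such $p$ a computable $p$-group language $K_p\supseteq M$ that has the same
image as $M$ in every $p$-group. Let $K$ be the intersection of these
languages, with $K=\Sigma^*$ if $d=1$. It contains $M$ and is recognized by
a nilpotent group.

We claim that $K$ is a hull of $M$. Let $\varphi$ be a morphism onto a
nilpotent group $G$. This group is the direct product of its Sylow
subgroups $G_p$; let $\varphi_p$ be the coordinates of $\varphi$. Every
subgroup of $G$, and hence every coset, is the direct product of its
projections to the groups $G_p$. This property passes to products of
subsets of $G$. By Lemma~\ref{lem-coset}, $\varphi(M)$ is a product of
cosets, so $\varphi(M)=\prod_p\varphi_p(M)$. For $w\in K$ we have
$\varphi_p(w)\in\varphi_p(M)$ for every $p$: if $p$ divides $d$, because
$w\in K_p$, and otherwise because $\varphi_p(M)=G_p$. Therefore
$\varphi(K)\subseteq\varphi(M)$.
\end{proof}

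\section{Conclusion}

We have shown that group measurability of regular languages is decidable,
which answers the question left open in~\cite{sinyayuyama25}. The answer
rests on the hull, a group language that is read off the folded components
of an automaton and whose density is the outer density of the accepted
language. It follows that the measurable regular languages are exactly the
regular languages that differ from a group language by a negligible set.

The hull has a small description even when the group that recognizes it is
large. This gives a quadratic algorithm for deterministic automata,
although the outer density itself is \#P-hard to compute. The cost of
folding cannot be avoided: it makes the problem P-complete for
deterministic automata and EXPTIME-complete for nondeterministic ones.

For smaller classes of groups, we have obtained decidability for $p$-groups
and for nilpotent groups. For solvable groups,
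Theorem~\ref{thm-extension} shows that hulls exist and that outer densities
are rational. It also reduces measurability to the computation of
pro-solvable closures of finitely generated subgroups of a free group, a
problem raised in~\cite{msw01} that we have not addressed here.

\end{document}
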